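\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\title{Lagrangian paths with prescribed final configuration\\ for the Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\G{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cF{\mathcal{F}}
\def\dv{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\id{\mathrm{id}}
\newcommand{\ee}{\varepsilon}
\newcommand{\np}{\nabla^{\perp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pf}{\noindent{\bf Proof.} }
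\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}
\maketitle

\begin{abstract}
\it In the geometric approach to fluids of Arnold, Ebin-Marsden and Brenier, one prescribes the
initial and final positions of the particles instead of their initial velocity. We study this
two-point problem for the unforced Navier-Stokes equation on the flat torus, in any dimension
$d\geq 2$, for any viscosity and any final time $T$. We prove that every measure preserving map,
and more generally every doubly stochastic measure, is a limit of time $T$ Lagrangian maps of
smooth solutions. We also prove that each of them is exactly the final configuration of a solution
which is smooth for $t>0$, the condition at $t=0$ being taken as a limit.\rm
\end{abstract}

\section{Introduction}\label{section1}

The velocity of an ideal incompressible fluid on a compact Riemannian manifold $M$ obeys the Euler
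equations
\begin{equation}\label{Euler}
\partial_tu+(u\cdot\nabla)u=-\nabla p,\qquad \dv u=0.
\end{equation}
The same motion can be recorded by following the particles. When $u$ is smooth, their positions
are given by the volume preserving diffeomorphisms $g_t$ which solve
\begin{equation}\label{ODE}
\frac{d}{dt}g_t(x)=u(t,g_t(x)),\qquad g_0(x)=x.
\end{equation}

Arnold \cite{Arnold} observed that $t\mapsto g_t$ is then a geodesic in the group of such
diffeomorphisms, that is, a critical point of the action
$\frac12\int_0^T\!\int_M|\frac{d}{dt}g_t|^2\,dx\,dt$ with fixed end points. The natural question
in this picture is the {\it two-point problem}: given $h$, is there a motion of the fluid such that
$g_T=h$? Ebin and Marsden \cite{EM} gave a positive answer when $h$ is close to the identity in a
smooth topology. Shnirelman \cite{Sh1,Sh2} showed that in dimension three the least action need not
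be attained. The existence of a smooth solution for general $h$, minimizing or not, is one of the
open problems discussed in \cite{KMS}.

Brenier \cite{Brenier,Brenier2} enlarged both the data and the unknown. The datum becomes a
{\it final configuration}, that is, a probability measure $\eta$ on $M\times M$ with marginals $dx$,
which is the joint law of the initial and final positions. The unknown becomes a probability
measure on paths. On the torus a minimizer exists for every $\eta$, and it solves \eqref{Euler} in
the measure-valued sense of DiPerna and Majda \cite{DM}.

We are concerned here with the Navier-Stokes equation on the flat torus $\T^d$, $d\geq2$,
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u=-\nabla p,\qquad \dv u=0,
\end{equation}
with $\nu>0$ and no external force. Its two-point problem has been approached through stochastic
versions of the action \cite{CC}. Arnaudon, Cruzeiro and Fang \cite{ACF} introduced a class of
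incompressible semimartingales, in which they proved two results. Critical points of the action
correspond to DiPerna-Majda solutions of the Navier-Stokes equation, and the action has a minimizer
with final configuration $\eta$ as soon as it is finite somewhere. The variations used for the
first result leave the class over which the second one minimizes, so the two do not combine to give
a solution of \eqref{NS} with prescribed end points. The entropic form of the minimization problem
\cite{ACLZ,Baradat} leads to a multiphase system, not to \eqref{NS}.

We shall show that, for the paths \eqref{ODE}, the two-point problem for \eqref{NS} can be treated
with classical solutions. Let $\nu$ and $T$ be arbitrary. Our main results are the following.

\begin{itemize}
\item Every measure preserving map of $\T^d$ is a limit in measure of maps $g_T$ associated with
solutions of \eqref{NS} which are $C^\infty$ on $[0,T]\times\T^d$. Every final configuration is a
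weak limit of the graphs of such maps (Theorem \ref{th1}).
\item Every final configuration is attained {\it exactly} by a solution which is $C^\infty$ on
$(0,T]\times\T^d$. In particular, for every volume preserving diffeomorphism $h$ there is a smooth
path $(g_t)_{0<t\leq T}$ of such diffeomorphisms, whose velocity solves \eqref{NS}, with $g_T=h$ and
$g_t\to\id$ in measure as $t\to0$ (Theorem \ref{th2}).
\end{itemize}

In the second statement the velocity is in general singular at $t=0$, and this cannot be avoided.
Remark \ref{limits} explains this and describes what our results leave open.

The starting point is that a shear flow of frequency $N$ solves \eqref{NS} and comes to rest after
a time of order $N^{-2}$. If its amplitude is $N^2$, it moves the particles by a distance of order
one. We let many such shears act in succession, each one much faster than the next. The difficulty
is that all of them must be present at time $0$. The slow ones have to survive the fast ones, whose
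Reynolds number is of order $N$, and the energy method bounds the amplification of a perturbation
only by $e^{CN}$. We overcome this by attaching the fast shear to a label which is the expectation
of a coordinate along the backward stochastic Lagrangian path. In the resulting variables the
linearized equation loses only derivatives tangent to the layers of the shear, with constants
independent of $N$. A duality argument then selects an initial velocity which comes out of the
shear as any field we wish.

The closest earlier results belong to control theory. Nersesyan \cite{Nersesyan} proved that the
Lagrangian flow of \eqref{NS} on $\T^3$ can be steered approximately, in a stronger topology than
ours, by a finite dimensional force. Lagrangian controllability from the boundary was obtained in
\cite{GH,LSZ}. To our knowledge, no such result was available when only the initial velocity is at
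one's disposal. Initial data with widely separated frequencies, which act at widely separated
times, were used to prescribe Eulerian features of unforced solutions in \cite{ELP,CP,Palasek,CDP}.
Several of our tools are borrowed. The diffusive label is that of Constantin \cite{Constantin}
(see also \cite{CI}), and the phase of a strong oscillation is treated as an unknown in
\cite{Cheverry}. Tangential analyticity and auxiliary displacements come from the theory of the
Prandtl equation \cite{LCS,DG}. The duality argument combines \cite{BT} and \cite{Lions}.
Permutations of cubes are used as in \cite{Sh1,BG}, and shears as generators appear in \cite{BeT}.

In Section \ref{section2} we state and prove the main theorems, assuming one proposition about a
single shear. That proposition contains all the analysis and is proved in Section \ref{section3}.

\section{Lagrangian paths with prescribed final configuration}\label{section2}

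Let $\T^d=(\R/2\pi\Z)^d$ with $d\geq2$, and fix $\nu>0$ and $T>0$. All Lebesgue measures are
normalized, and $|A|$ is the measure of $A$. The flat distance on $\T^d$ is at most $\pi\sqrt d$.
A {\it classical solution} on a time interval $I$ is a solution of \eqref{NS} which is $C^\infty$ on
$I\times\T^d$ and has zero spatial mean.

It is convenient to label the particles by their final position. For a classical solution $u$ on
$(0,T]$ or $[0,T]$, define the measure preserving diffeomorphisms $X^u_t$ by
\[
\frac{d}{dt}X^u_t(x)=u(t,X^u_t(x)),\qquad X^u_T(x)=x.
\]
If $u$ is classical on $[0,T]$, the solution of \eqref{ODE} is $g^u_t=X^u_t\circ(X^u_0)^{-1}$.

For measure preserving Borel maps $g,h$ of $\T^d$, set
\[
\delta(g,h)=\int_{\T^d}\dist(g(x),h(x))\,dx.
\]
This distance induces convergence in measure. We shall use three elementary facts, in which all
maps preserve $dx$.
\begin{enumerate}
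\item[(P1)] $\delta(g\circ\sigma,h\circ\sigma)=\delta(g,h)$.
\item[(P2)] For fixed $\sigma$, the map $h\mapsto\sigma\circ h$ is continuous.
\item[(P3)] $\delta(g_n,h)\to0$ if and only if $(\id,g_n)_*dx\to(\id,h)_*dx$ weakly.
\end{enumerate}
The last two follow by approximating $\sigma$, respectively $h$, in measure by continuous maps.

Let $\G$ be the group of measure preserving bijections of $\T^d$, modulo null sets. A
{\it configuration} is a probability measure on $\T^d\times\T^d$ whose two marginals are $dx$. For
$h\in\G$ we write $[h]=(h,\id)_*dx$, so that $[X^u_t]$ is the joint law of the positions at times
$t$ and $T$. Let $d_K$ be the Kantorovich distance associated with the sum of the distances on the
two factors. It induces weak convergence, it is convex, and $d_K([g],[h])\leq\delta(g,h)$.

\begin{definition}
A classical solution $u$ on $(0,T]$ has $\eta$ as {\it final configuration} if $[X^u_t]\to\eta$
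weakly as $t\downarrow0$.
\end{definition}

If $u$ is classical on $[0,T]$, its final configuration is $[X_0^u]=(\id,g^u_T)_*dx$, in agreement
with \cite{Brenier,ACF}.

\begin{example}\label{ex}
Let $i\neq j$ and let $F$ be a smooth function on the circle. Then
$u=(\partial_te^{\nu t\partial^2}F)(x_j)\,e_i$ is a classical solution with $p=0$, and
\[
X^u_t(x)=x+\bigl(e^{\nu t\partial^2}F-e^{\nu T\partial^2}F\bigr)(x_j)\,e_i.
\]
Take $F(y)=P(y)(1-K(Ny))$, where $P$ is a trigonometric polynomial and $K$ is a Fej\'er kernel of
high order. For $N$ large, all frequencies of $F$ are at least $N/2$, so the motion is over almost
immediately. Yet $F$ is close to $P$ in measure: most particles are displaced by about $P(x_j)$,
and the flux is returned through thin jets. $\square$
\end{example}

We want to insert such a fast motion at the very beginning of a given solution.

\begin{definition}\label{att}
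Let $\sigma\in\G$ and $c\geq0$. We say that $\sigma$ is {\it attainable within $c$} if, for every
classical solution $v$ on $[0,T]$ and every $\alpha\in(0,T)$, there is a classical solution $u$ on
$[0,T]$ such that
\begin{enumerate}
\item[(a)] $\|u-v\|_{C^{\ell}([\alpha,T]\times\T^d)}\leq\alpha$, where $\ell=\lceil1/\alpha\rceil$;
\item[(b)] $\delta(X^u_0,\sigma\circ X^v_0)\leq\alpha$;
\item[(c)] for each $t\in[0,T]$, either $\delta(X^u_t,X^v_t)\leq\alpha$ or
$\delta(X^u_t,X^v_0)\leq c+\alpha$.
\end{enumerate}
\end{definition}

The following proposition will be proved in Section \ref{section3}.

\begin{prop}\label{shear}
Let $i\neq j$ and let $f$ be a bounded Borel function on the circle. Then the shear
$\gamma(x)=x+f(x_j)e_i$ is attainable within $2\|f\|_{L^1}$.
\end{prop}

Divide $\T^d$ into $n^d$ equal cubes, indexed by $(\Z/n\Z)^d$. A permutation of the cubes defines an
element of $\G$ which is a translation on each cube. A {\it slab shift} is a permutation of the form
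$z\mapsto z+l\,{\bf 1}_{\{z_j=r\}}e_i$ with $i\neq j$. It moves a set of measure at most $1/n$, its
inverse is a slab shift, and it is a shear with $\|f\|_{L^1}\leq\pi/n$.

\begin{prop}\label{cycles}
There is a constant $C_d$ such that, for $n\geq C_d$, every $3$-cycle of $(\Z/n\Z)^d$ is a product
of at most $C_d$ slab shifts.
\end{prop}

\pf Call a product of slab shifts {\it short} if its length is bounded in terms of $d$ only. Let
$\kappa$ be an integer depending only on $d$. We first show that, for $n$ large, any $\kappa$-tuple
of distinct points can be sent to any other by a short product.

Suppose that two points $z,z'$ of the tuple satisfy $z_i=z'_i$, and choose $j$ with $z_j\neq z_j'$.
Shift the slab containing $z$ and normal to $e_j$ by $le_i$, where $l\neq0$ avoids the at most
$\kappa^2$ values which would create a new coincidence of $i$-th coordinates. This removes a
coincidence. After at most $d\kappa^2$ steps no two points share a coordinate. Each slab then
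contains at most one of the points, so any coordinate of any point can be changed to any value not
taken by the others. Two such tuples can therefore be joined, in $d\kappa$ steps each, to a third
one all of whose coordinates are new. This proves the claim.

Recall that if the supports of two permutations have exactly one common point, their commutator is
a $3$-cycle. Let $\beta_2$ be the commutator of the shift of $\{z_2=0\}$ by $e_1$ and the shift of
$\{z_1=0\}$ by $e_2$. It acts as the same $3$-cycle on every plane where $z_3,\dots,z_d$ are fixed.
For $3\leq j\leq d$, let $\beta_j$ be the commutator of $\beta_{j-1}$ and the shift of $\{z_j=0\}$
by $le_1$, where $l$ is such that this translation takes the planar support of $\beta_{j-1}$ off
itself. By induction, $\beta_j$ moves exactly $3\cdot2^{j-2}$ points of each plane with
$z_3=\dots=z_j=0$, and no other point. Thus $\beta_d$ is a short product whose support has
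$3\cdot2^{d-2}$ points. By the claim, $\beta_d$ has a short conjugate whose support meets that of
$\beta_d$ in exactly one point. Their commutator is a short $3$-cycle, and by the claim again all
$3$-cycles are short. $\square$

\begin{prop}\label{all}
Every $\sigma\in\G$ is attainable within $\delta(\sigma,\id)$.
\end{prop}

\pf We begin with two rules. First, if $\sigma_n\to\sigma$, $c_n\to c$ and $\sigma_n$ is attainable
within $c_n$, then $\sigma$ is attainable within $c$. This follows from (P1).

Second, if $\sigma$ is attainable within $c$ and $\gamma$ within $c'$, then $\gamma\circ\sigma$ is
attainable within $\max\{c,\delta(\sigma,\id)+c'\}$. Indeed, apply Definition \ref{att} to
$(v,\sigma)$ to get $u'$, and then to $(u',\gamma)$ to get $u$, both times with tolerance
$\alpha'\leq\alpha/2$. Property (a) is clear, and (b) holds for $\alpha'$ small by (P2). As for (c),
either $\delta(X^u_t,X^{u'}_t)\leq\alpha'$ and we use (c) for $u'$, or
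\[
\delta(X^u_t,X^v_0)\leq\delta(X^u_t,X^{u'}_0)+\delta(X^{u'}_0,\sigma\circ X^v_0)+\delta(\sigma,\id)
\leq c'+\delta(\sigma,\id)+2\alpha'.
\]

Permutations of cubes are dense in $\G$ (see \cite{Halmos,BG}). To see this, approximate the
preimages of the cubes of a coarse grid by disjoint unions of cubes of a finer grid, having the
same measure, and send each union onto the corresponding coarse cube. By the first rule we may thus
assume that $\sigma$ is a permutation of $n_0^d$ cubes. We regard it as a permutation of $n^d$
cubes, where $n$ is a large even multiple of $n_0$. As such it is even.

Build $\sigma$ one cycle at a time, and build a cycle $(z^1\cdots z^L)$ through the cycles
$(z^1z^2)$, $(z^1z^2z^3)$, and so on. This gives permutations
$\id=\sigma_0,\sigma_1,\dots,\sigma_{2J}=\sigma$ such that each $\sigma_{j+1}\circ\sigma_j^{-1}$ is
a transposition. On every cube but at most one, $\sigma_j$ agrees with $\sigma$ or with the
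identity. A product of two transpositions is a product of at most two $3$-cycles. By Proposition
\ref{cycles}, $\sigma_{2j+2}\circ\sigma_{2j}^{-1}$ is therefore a product of at most $2C_d$ slab
shifts. Hence $\sigma=\gamma_L\circ\dots\circ\gamma_1$ for some slab shifts $\gamma_1,\dots,\gamma_L$,
and every partial product agrees with some $\sigma_{2j}$ outside a set of measure $2C_d/n$. It
follows that
\[
\delta(\gamma_l\circ\dots\circ\gamma_1,\id)\leq\delta(\sigma,\id)+C/n,\qquad 1\leq l\leq L,
\]
with $C$ depending only on $d$. By Proposition \ref{shear} and the second rule, $\sigma$ is
attainable within $\delta(\sigma,\id)+(C+2\pi)/n$. Let $n\to\infty$ and use the first rule.
$\square$

\medskip
The next proposition moves a map towards a configuration by modifying it on a small set.

\begin{prop}\label{mix}
Let $h\in\G$, let $\eta$ be a configuration, and let $r\in(0,1]$, $\alpha>0$. There is $h'\in\G$
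such that
\[
\delta(h',h)\leq r\pi\sqrt d,\qquad d_K([h'],\eta)\leq(1-r)\,d_K([h],\eta)+\alpha.
\]
\end{prop}

\pf Let $(C_i)$ be a finite Borel partition of $\T^d$ into sets of diameter at most $\alpha/2$.
Choose a set $E$ which occupies the fraction $r$ of each $C_i\cap h^{-1}(C_j)$. Then
$|E\cap C_i|=r|C_i|$ and $|h(E)\cap C_j|=r|C_j|$. Since the marginals of $\eta$ are $dx$, there are
partitions
\[
E\cap C_i=\bigcup_jA_{ij},\qquad h(E)\cap C_j=\bigcup_iB_{ij},\qquad
|A_{ij}|=|B_{ij}|=r\,\eta(C_j\times C_i).
\]
Let $h'=h$ outside $E$, and let $h'$ be a measure preserving bijection from $A_{ij}$ onto $B_{ij}$.
Then $[h']$ and $(1-r)[h]+r\eta$ give the same mass to each $C_j\times C_i$, so their distance is at
most $\alpha$. We conclude by the convexity of $d_K$. $\square$

\medskip
We can now prove the main results.

\begin{thm}\label{th1}
Let $\eta$ be a configuration and let $v$ be a classical solution on $[0,T]$, for instance $v=0$.
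There are classical solutions $u_n$ on $[0,T]$ such that
\[
(\id,g^{u_n}_T)_*dx\to\eta\quad\text{weakly},
\]
and $u_n\to v$ in $C^\infty([t_0,T]\times\T^d)$ for every $t_0>0$. In particular, for every measure
preserving Borel map $h$ of $\T^d$, they can be chosen so that $g^{u_n}_T\to h$ in measure.
\end{thm}

\pf Proposition \ref{mix} with $r=1$ gives $h_n\in\G$ with $[h_n]\to\eta$. Apply Proposition
\ref{all} to $h_n\circ(X^v_0)^{-1}$, with tolerance $\alpha_n\to0$. By (b) we have
$(\id,g_T^{u_n})_*dx=[X^{u_n}_0]\to\eta$, and by (a) we have $u_n\to v$. The last assertion follows
from (P3). $\square$

\medskip
When $v=0$, the fields $u_n(T)$ tend to $0$ in $C^\infty$. For $n$ large the solutions $u_n$ are
then smooth for all $t\geq0$, in every dimension, by the small data theory.

\begin{thm}\label{th2}
Every configuration $\eta$ is the final configuration of a classical solution $u$ on $(0,T]$. For
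any classical solution $v$ on $[0,T]$ and any $\alpha\in(0,T)$, one can require that $u$ satisfy
{\rm(a)} of Definition \ref{att}.

In particular, for every $h\in\G$ there is a classical solution $u$ on $(0,T]$ such that the maps
$g_t=X^u_t\circ h$ satisfy
\[
\frac{d}{dt}g_t=u(t,g_t)\quad(0<t\leq T),\qquad g_T=h,\qquad\lim_{t\downarrow0}\delta(g_t,\id)=0.
\]
\end{thm}

\pf Let $\alpha_n=2^{-n}\alpha$ and $u_1=v$. Given $u_n$, apply Proposition \ref{mix} to
$h=X^{u_n}_0$ with $r=1/n$ and tolerance $\alpha_n$. The map $\sigma=h'\circ h^{-1}$ satisfies
$\delta(\sigma,\id)\leq\pi\sqrt d/n$. Let $u_{n+1}$ be the solution given by Proposition \ref{all}
for $\sigma$, $u_n$ and $\alpha_n$. By (a), the sequence $u_n$ converges in
$C^\infty([t_0,T]\times\T^d)$ for every $t_0>0$. Its limit $u$ is a classical solution on $(0,T]$
which satisfies (a), and $X^{u_n}_t\to X^u_t$ uniformly for each $t>0$.

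Set $\omega_n(t)=d_K([X^{u_n}_t],\eta)$. This is a continuous function on $[0,T]$. By (b),
\[
\omega_{n+1}(0)\leq(1-1/n)\,\omega_n(0)+2\alpha_n.
\]
Multiplying by $n$ and summing, we find that $\omega_n(0)\to0$. By (c), for every $t\in[0,T]$,
\[
\omega_{n+1}(t)\leq\max\bigl\{\omega_n(t),\ \omega_n(0)+\pi\sqrt d/n\bigr\}+\alpha_n.
\]
Iterating this inequality and passing to the limit, we obtain for all $t>0$ and all $n$
\[
d_K([X^u_t],\eta)\leq\max\Bigl\{\omega_n(t),\ \sup_{j\geq n}\bigl(\omega_j(0)+\pi\sqrt d/j\bigr)\Bigr\}
+\sum_{j\geq n}\alpha_j.
\]
Let first $t\downarrow0$ and then $n\to\infty$. This proves that $[X^u_t]\to\eta$.

For the last assertion take $\eta=[h^{-1}]$. By (P3), with the two factors exchanged,
$\delta(X^u_t,h^{-1})\to0$. By (P1) this quantity equals $\delta(g_t,\id)$. $\square$

\medskip
Intermediate positions can be prescribed as well, provided the times at which they are taken are
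left free. The following corollary applies in particular to the finite dimensional marginals of
any generalized incompressible flow in the sense of \cite{Brenier}.

\begin{cor}
Let $\mu$ be a probability measure on $(\T^d)^{J+1}$ all of whose marginals are $dx$. There are
classical solutions $u_n$ on $[0,T]$ and times $0=t^n_0<t^n_1<\dots<t^n_J=T$ such that the law of
$(g^{u_n}_{t^n_0},\dots,g^{u_n}_{t^n_J})$ under $dx$ converges weakly to $\mu$.
\end{cor}

\pf Let $(C_i)$ be a fine partition of $\T^d$. For each $j$, split $\T^d$ into sets
$A^j_{\bf i}\subset C_{i_j}$ of measure $\mu(C_{i_0}\times\dots\times C_{i_J})$, where
${\bf i}=(i_0,\dots,i_J)$. Let $h_j\in\G$ send each $A^J_{\bf i}$ onto $A^j_{\bf i}$. The law of
$(h_0,\dots,h_{J-1},\id)$ is then close to $\mu$.

Proposition \ref{all} gives a solution with $X_0$ close to $h_{J-1}$. Then $X_{t_{J-1}}$ is close to
$h_{J-1}$ for some small $t_{J-1}>0$. Apply Proposition \ref{all} to this solution to bring $X_0$
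close to $h_{J-2}$. By (a), this changes $X_{t_{J-1}}$ as little as we please. After $J$ steps,
$X_{t_j}$ is close to $h_j$ for all $j<J$, with $t_0=0$. Finally, $(g_{t_j})_j$ and $(X_{t_j})_j$
have the same law. $\square$

\begin{remark}\label{limits}
(i) The singularity at $t=0$ in Theorem \ref{th2} cannot be removed in general. If
$\int_0^T\|u(t)\|_{L^1}dt<\infty$, then $X^u_t$ converges in measure as $t\downarrow0$, and the final
configuration is carried by a graph. Thus no solution of bounded energy has $dx\otimes dx$ as final
configuration.

(ii) Our results concern the paths \eqref{ODE}. They are false for the diffusions
$dg_t=u(t,g_t)\,dt+\sqrt{2\nu}\,dw_t$. Indeed, by Nash's argument \cite{Nash}, the law of
$(g_0,g_T)$ then has a density bounded in terms of $d$ and $\nu T$ alone, whatever the smooth
divergence free drift.

(iii) We do not know whether every volume preserving diffeomorphism isotopic to the identity is
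attained exactly from a smooth initial velocity, nor whether it is a uniform limit of maps $g^u_T$.
Our proof uses the exact solutions of Example \ref{ex} and does not cover general compact manifolds.
\end{remark}

\section{Classical solutions and fast shears}\label{section3}

In this section we prove Proposition \ref{shear}. Replacing $u$ by $\nu^{-1}u(t/\nu,x)$ and $T$ by
$\nu T$, we may assume that $\nu=1$. After a permutation of the coordinates, the shear is directed
along $e_1$ and depends on $y=x_d$. The derivatives $\partial_1,\dots,\partial_{d-1}$ are called
{\it tangential}. We denote by $\PP$ the orthogonal projection onto divergence free fields of zero
mean.

We use the standard theory of bounded solutions (see \cite{GIM}). One has
$\|e^{t\Delta}\PP\dv G\|_{L^\infty}\leq Ct^{-1/2}\|G\|_{L^\infty}$. Smooth data give a unique
classical solution, which exists as long as it remains bounded, and a continuous weak solution with
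the same data coincides with it. Set
\[
\|w\|_*=\sup_{0<t\leq T}t^{3/8}\|e^{t\Delta}w\|_{L^\infty}\leq T^{3/8}\|w\|_{L^\infty}.
\]

\begin{prop}\label{stab}
Let $v$ be a classical solution on $[0,T]$, and let $w_n$ be smooth divergence free fields of zero
mean with $\|w_n-v(0)\|_*\to0$. For $n$ large, the solution $v_n$ with initial value $w_n$ is
classical on $[0,T]$. Moreover $\int_0^T\|v_n-v\|_{L^\infty}dt\to0$, and $v_n\to v$ in
$C^\infty([t_0,T]\times\T^d)$ for every $t_0>0$.
\end{prop}

\pf As long as $v_n$ exists, $z=v_n-v$ satisfies
\[
z(t)=e^{t\Delta}z(0)-\int_0^te^{(t-s)\Delta}\PP\dv(v\otimes z+z\otimes v+z\otimes z)(s)\,ds.
\]
The function $M(t)=\sup_{s\leq t}e^{-\lambda s}s^{3/8}\|z(s)\|_{L^\infty}$ is continuous, vanishes at
$t=0$, and satisfies
\[
M(t)\leq\|z(0)\|_*+C\lambda^{-1/2}\|v\|_{L^\infty}M(t)+C_{\lambda,T}M(t)^2.
\]
Fix $\lambda$ so that $C\lambda^{-1/2}\|v\|_{L^\infty}\leq1/2$. For $n$ large, continuity gives
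$M(t)\leq4\|z(0)\|_*$. Hence $v_n$ exists on $[0,T]$ and $\sup_tt^{3/8}\|z(t)\|_{L^\infty}\to0$.
Parabolic regularity bounds all derivatives of $v_n$ on $[t_0,T]$, and interpolation gives their
convergence. $\square$

\medskip
The next theorem says that any slow field can be carried through a fast shear.

\begin{thm}\label{fast}
Let $a$ be a real, divergence free trigonometric polynomial of zero mean on $\T^d$. Let $P$ and
$\chi$ be real trigonometric polynomials on the circle, with $\int\chi=0$. Set
\[
F_N(y)=P(y)\chi(Ny),\qquad t_N=N^{-2}\log^2N.
\]
For every large integer $N$ there is a classical solution $u_N$ on $[0,t_N]$ such that, as
$N\to\infty$,
\begin{gather}
\|u_N(t_N)-a\|_*\to0,\label{goal1}\\
\sup_{0\leq t\leq t_N}\ \sup_{x\in\T^d}\ 
\dist\bigl(\Phi^N_t(x),\,x+(e^{t\partial_y^2}F_N)(y)\,e_1\bigr)\to0.\label{goal2}
\end{gather}
Here $\Phi^N_t(x)$ is the position at time $t$ of the particle which is at $x$ at time $t_N$.
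\end{thm}

\pf The letter $C$ denotes constants which may depend on $d,T,a,P,\chi$, but not on $N$. We always
assume that $N$ is large.

\step{Step 1. Scaling and norms.}
Let $\ee=1/N$ and $S=\log^2N$, so that $S^C\ee^\beta\to0$ for every $\beta>0$. In terms of
$s=t/\ee^2$ and $U=\ee^2u$, we have to solve
\begin{equation}\label{NSe}
(\partial_s-\ee^2\Delta)U+U\cdot\nabla U=-\nabla p,\qquad\dv U=0,\qquad0\leq s\leq S.
\end{equation}
The profile of the shear is $W(s,y)=\partial_se^{s\ee^2\partial_y^2}F_N$. The frequencies $q$ of
$F_N$ satisfy $1/2\leq\ee|q|\leq C$, and their number is bounded. Therefore
\begin{equation}\label{W}
W(s,y)=\sum_{|q|\leq C/\ee}c_q(s)e^{iqy},\qquad\sum_q|c_q(s)|\leq Ce^{-s/4}.
\end{equation}
We write $W'=\partial_yW$. Let $\Psi(s,y)$ be the primitive of $W$ in $y$ which has zero mean. It
satisfies $\partial_s\Psi=\ee^2\partial_y^2\Psi$.

Write the Fourier variable as $\xi=(k,q)\in\Z^{d-1}\times\Z$. For $\rho\geq0$ set
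\[
|f|_\rho=\sum_\xi e^{\rho|k|}|\hat f(\xi)|,
\]
and let $D$ be the Fourier multiplier $1+|k|+\ee|q|$. We have $\|f\|_{L^\infty}\leq|f|_\rho$,
$|\PP f|_\rho\leq|f|_\rho$, and
\begin{equation}\label{alg}
\begin{gathered}
|fg|_\rho\leq|f|_\rho|g|_\rho,\qquad
|D(fg)|_\rho\leq|Df|_\rho|g|_\rho+|f|_\rho|Dg|_\rho,\\
\ee|\nabla f|_\rho\leq|Df|_\rho,\qquad|\partial_jf|_\rho\leq|Df|_\rho\quad(j<d).
\end{gathered}
\end{equation}
Note that $|W|_\rho$ does not depend on $\rho$.

\step{Step 2. A change of unknown.}
For a scalar function $f$, let $\np f=(\partial_yf)e_1-(\partial_1f)e_d$. This field is divergence
free and orthogonal to $\nabla f$. Our unknowns are a periodic function $\theta$ of zero mean and a
divergence free field $b$ of zero mean. Set
\[
\phi=y-\theta,\qquad\tau=\np\phi=e_1-\np\theta,\qquad
\tilde W=W(s,\phi),\qquad\tilde W'=W'(s,\phi),
\]
and look for a solution of the form
\begin{equation}\label{ansatz}
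U=\np\bigl[\Psi(s,\phi)\bigr]+b=\tilde W\tau+b.
\end{equation}
We require that $(\partial_s+U\cdot\nabla-\ee^2\Delta)\phi=0$. Thus $\phi$ is the expectation of its
initial value along the backward stochastic Lagrangian path of $U$. Since $\tau\cdot\nabla\phi=0$,
this requirement reads
\begin{equation}\label{theta}
(\partial_s-\ee^2\Delta)\theta=b\cdot\nabla\phi=b_d-b\cdot\nabla\theta,
\end{equation}
and the right hand side has zero mean. By the chain rule, and because $\tau\cdot\nabla\tilde W=0$,
\begin{align*}
(\partial_s-\ee^2\Delta)\bigl[\Psi(s,\phi)\bigr]
&=-\tilde W\,b\cdot\nabla\phi+\ee^2\tilde W'\,(1-\nabla\phi\cdot\nabla\phi),\\
U\cdot\nabla U&=\tilde W^2\,\tau\cdot\nabla\tau+\tilde W(\tau\cdot\nabla b+b\cdot\nabla\tau)
+\tilde W'(b\cdot\nabla\phi)\,\tau+b\cdot\nabla b.
\end{align*}
Apply $\np$ to the first line and add the second. The two terms $\pm\tilde W'(b\cdot\nabla\phi)\tau$,
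whose coefficient is of size $1/\ee$, cancel. We obtain
\[
(\partial_s-\ee^2\Delta)U+U\cdot\nabla U=(\partial_s-\ee^2\Delta)b+\cF,
\]
where
\begin{align}
\cF&=\tilde W(\partial_1b-\np b_d)-\tilde W^2\partial_1\np\theta
+\ee^2\np\bigl[\tilde W'(2\partial_y\theta-\nabla\theta\cdot\nabla\theta)\bigr]+\mathcal R,\label{F}\\
\mathcal R&=\tilde W^2\,(\np\theta\cdot\nabla)\np\theta
+\tilde W\bigl[\np(b\cdot\nabla\theta)-(\np\theta\cdot\nabla)b-(b\cdot\nabla)\np\theta\bigr]
+b\cdot\nabla b.\notag
\end{align}
The field $\cF$ has zero mean, since it is the sum of $U\cdot\nabla U$ and of a field $\np f$. Hence
\eqref{NSe} holds as soon as $\theta$ solves \eqref{theta} and
$(\partial_s-\ee^2\Delta)b=-\PP\cF$.

The part of $\cF$ which is linear in $(b,\theta)$ is
\[
\cF_0=W(\partial_1b-\np b_d)-W^2\partial_1\np\theta+2\ee^2\np(W'\partial_y\theta).
\]
Let $m(s)=(1+s)^{-2}$, $\zeta=m\nabla\theta$ and $Z=(b,\zeta)$. From now on, the first component of
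such a pair is always divergence free of zero mean and the second is a gradient, which determines
$\theta$. The two equations become
\begin{equation}\label{Z}
\partial_sZ=\ee^2\Delta Z+\cL Z+\cN(Z),
\end{equation}
with
\[
\cL Z=\Bigl(-\PP\cF_0,\ m\nabla b_d-\frac{2}{1+s}\zeta\Bigr),\qquad
\cN(Z)=\bigl(-\PP(\cF-\cF_0),\ -\nabla(b\cdot\zeta)\bigr).
\]

\step{Step 3. The linear estimate.}
Since $\partial_yb_d=-\sum_{j<d}\partial_jb_j$, the fields $\nabla b_d$ and $\np b_d$ can be written
with tangential derivatives of $b$ only. The only other derivative of $Z$ in the direction $y$ is
in the last term of $\cF_0$, which is
\begin{equation}\label{last}
2m^{-1}\,(\ee\np)\bigl((\ee W')\,\zeta_d\bigr).
\end{equation}
Using \eqref{W}, \eqref{alg} and $e^{-s/4}\leq Cm^2$, we find a constant $C_0$, independent of $N$
and of $\rho$, such that
\[
|\cL Z|_\rho\leq\frac{2}{1+s}|Z|_\rho+C_0\,m\,|DZ|_\rho.
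\]
Take from now on $\rho(s)=(C_0+1)/(1+s)$, so that $\rho'=-(C_0+1)m$. Let $Z$ solve
$\partial_sZ=\ee^2\Delta Z+\cL Z+G$. Suppose first that $Z(0)$ and $G$ are smooth and have finitely
many Fourier modes. The coefficients of $\cL$ depend only on $(s,y)$, so $Z$ is smooth and has
finitely many tangential frequencies $k$. For almost every $s$,
\[
\frac{d}{ds}|Z|_{\rho(s)}\leq|G|_{\rho(s)}+\sum_\xi e^{\rho|k|}|\hat Z(\xi)|
\Bigl[\rho'|k|-\ee^2q^2+\frac2{1+s}+C_0m(1+|k|+\ee|q|)\Bigr].
\]
Because $(C_0+1)m\ee|q|-\ee^2q^2\leq Cm^2$, the bracket is at most
$\frac{C}{1+s}-m(1+|k|+\ee|q|)$. Define
\[
\tn{Z}=\sup_{0\leq s\leq S}|Z(s)|_{\rho(s)}+\int_0^S|DZ(s)|_{\rho(s)}\,ds.
\]
Gronwall's lemma and $m\geq(1+S)^{-2}$ give
\begin{equation}\label{lin}
\tn{Z}\leq S^C\Bigl(|Z(0)|_{\rho(0)}+\int_0^S|G(s)|_{\rho(s)}\,ds\Bigr).
\end{equation}
By density, whenever the right hand side is finite, the linear problem has a solution which is
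continuous in time for $|\cdot|_0$ and satisfies \eqref{lin}.

\step{Step 4. Choice of the initial value.}
Let $k_0$ be such that $\hat a$ is supported in $\{|\xi|\leq k_0\}$, and let $Q=\ee^{-1/4}$. Let $H$
be the real Hilbert space of pairs $Z\in L^2$ whose frequencies satisfy $|k|\leq k_0$. Let $H_Q$ be
the subspace where in addition $|q|\leq Q$, and $\Pi_Q$ the orthogonal projection onto it. In this
step $\|\cdot\|$ is the $L^2$ norm.

The linear equation preserves $H$. The orthogonal projection onto $H$ is a Fourier multiplier of
norm one, and tangential derivatives are bounded on $H$. The adjoint of \eqref{last} is a derivative
$\ee\nabla$ followed by multiplication by $2m^{-1}\ee W'$. Therefore the adjoint $\cL^*$ of $\cL$ in
$H$ satisfies
\begin{equation}\label{adj}
\|\cL^*Y\|\leq\frac{C}{1+s}\bigl(\|Y\|+\ee\|\nabla Y\|\bigr),\qquad
|\cL^*Y|_0\leq\frac{C}{1+s}\bigl(|Y|_0+\ee|\nabla Y|_0\bigr).
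\end{equation}
For $\psi\in H_Q$, let $Y$ be the smooth solution of the backward problem
\[
-\partial_sY=\ee^2\Delta Y+\cL^*Y,\qquad Y(S)=\psi,
\]
and set $L\psi=Y(0)$. We claim that
\begin{equation}\label{obs}
|L\psi|_0\leq S^C|\psi|_0,\qquad\|\psi\|\leq S^C\|L\psi\|.
\end{equation}
The first bound follows from \eqref{adj} as in Step 3. Indeed
$\frac{C}{1+s}\ee|\xi|-\ee^2|\xi|^2\leq\frac{C'}{1+s}$, so that
$-\frac{d}{ds}|Y|_0\leq\frac{C''}{1+s}|Y|_0$.

For the second bound, let $\psi\neq0$ and $A=-\ee^2\Delta$. As long as $Y\neq0$, consider
$\Lambda=\langle AY,Y\rangle/\|Y\|^2$. Since $(A-\Lambda)Y$ is orthogonal to $Y$,
\[
-\frac{d\Lambda}{ds}
=\frac{-2\|(A-\Lambda)Y\|^2+2\langle(A-\Lambda)Y,\cL^*Y\rangle}{\|Y\|^2}
\leq\frac{\|\cL^*Y\|^2}{2\|Y\|^2}\leq\frac{C(1+\Lambda)}{(1+s)^2}.
\]
Also $\Lambda(S)\leq\ee^2(k_0^2+Q^2)\leq(1+S)^{-1}$. Integrating from $s$ to $S$, we get
$\log(1+\Lambda(s))\leq C/(1+s)$, and hence $\Lambda(s)\leq C/(1+s)$. Consequently
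\[
\frac{d}{ds}\log\|Y\|=\Lambda-\frac{\langle\cL^*Y,Y\rangle}{\|Y\|^2}\leq\frac{C}{1+s}.
\]
So $Y$ never vanishes, and the second bound in \eqref{obs} follows.

If $Z$ solves $\partial_sZ=\ee^2\Delta Z+\cL Z$ in $H$, then $\langle Z,Y\rangle$ is constant. This
means that $\Pi_QZ(S)=L^*Z(0)$. By \eqref{obs}, the operator $L^*L$ is invertible on the finite
dimensional space $H_Q$, and its inverse has norm at most $S^C$. Take
\[
\psi=(L^*L)^{-1}(\ee^2a,0),\qquad Z_0=L\psi,
\]
and let $Z^1=(b^1,\zeta^1)$ be the solution of the linear equation with $Z^1(0)=Z_0$. Then $Z_0$ is
real and smooth, and
\begin{equation}\label{hit}
\Pi_QZ^1(S)=(\ee^2a,0).
\end{equation}
An element of $H_Q$ has at most $CQ$ frequencies, so
$|\psi|_0\leq CQ^{1/2}\|\psi\|\leq S^C\ee^{15/8}$. On $H$ we have
$|\cdot|_{\rho(0)}\leq C|\cdot|_0$. Thus \eqref{obs} and \eqref{lin} give
\begin{equation}\label{Z1}
\tn{Z^1}\leq S^C\ee^{15/8}.
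\end{equation}

\step{Step 5. The nonlinear problem.}
Fix $s$, write $|\cdot|$ for $|\cdot|_{\rho(s)}$, and let $V=(b,\nabla\theta)$. Then
$|V|\leq(1+S)^2|Z|$ and $|DV|\leq(1+S)^2|DZ|$. Since $\theta$ has zero mean, $|\theta|\leq|V|$ and
$|D\theta|\leq|DV|$. Suppose that $|V|\leq\ee$. We have
\[
\tilde W-W=\sum_qc_q(s)e^{iqy}(e^{-iq\theta}-1),
\]
and a similar formula for $\ee(\tilde W'-W')$. Expanding the exponential and using \eqref{W} and
\eqref{alg}, we get
\begin{equation}\label{comp}
|\tilde W-W|+|\ee(\tilde W'-W')|\leq C\ee^{-1}|V|,\qquad
|D\bigl(\ee(\tilde W'-W')\bigr)|\leq C\ee^{-1}|DV|.
\end{equation}
In particular $|\tilde W|\leq Ce^{-s/4}$, $|\ee\tilde W'|\leq C$ and
$|D(\ee\tilde W')|\leq C(1+\ee^{-1}|DV|)$. By \eqref{F},
\begin{align*}
\cF-\cF_0={}&(\tilde W-W)(\partial_1b-\np b_d)-(\tilde W^2-W^2)\partial_1\np\theta\\
&+\ee\np\bigl[2\ee(\tilde W'-W')\partial_y\theta-\ee\tilde W'\,\nabla\theta\cdot\nabla\theta\bigr]
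+\mathcal R.
\end{align*}
The first line contains only tangential derivatives of $V$, which are bounded by $|DV|$. In the
second line we use $|\ee\np f|\leq|Df|$ and the product rule in \eqref{alg}. Each term of
$\mathcal R$ is the product of a bounded coefficient, a component of $V$ and a first derivative of
$V$, and $|\nabla V|\leq\ee^{-1}|DV|$. Together with \eqref{comp}, this gives
$|\cF-\cF_0|\leq C\ee^{-1}|V||DV|$. Likewise $|\nabla(b\cdot\zeta)|\leq C\ee^{-1}|Z||DZ|$. Hence
\begin{equation}\label{quad}
\int_0^S|\cN(Z)|_{\rho(s)}\,ds\leq S^C\ee^{-1}\tn{Z}^2
\qquad\text{if}\quad\tn{Z}\leq\ee(1+S)^{-2}.
\end{equation}
These bounds hold for complex valued $Z$ as well, and $\cN$ is a convergent power series on this
ball. By Cauchy's inequality, its Lipschitz constant for the norms in \eqref{quad} is at most
$S^C\ee^{-1}r$ on the ball $\tn{Z}\leq r$, provided that $2r\leq\ee(1+S)^{-2}$.

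Let $\mathcal TG$ be the solution of the linear problem of Step 3 with zero initial value. Consider
the map $Z\mapsto Z^1+\mathcal T\cN(Z)$ on the set of real $Z$, continuous in time for $|\cdot|_0$,
such that $\tn{Z-Z^1}\leq\ee^{5/2}$. By \eqref{lin}, \eqref{Z1} and \eqref{quad}, we have there
$\tn{\mathcal T\cN(Z)}\leq S^C\ee^{11/4}\leq\ee^{5/2}$, and the Lipschitz constant of the map is at
most $S^C\ee^{7/8}$. It is therefore a contraction of this set. Its fixed point solves \eqref{Z}
with $Z(0)=Z_0$, and
\begin{equation}\label{sol}
\tn{Z-Z^1}\leq\ee^{5/2},\qquad\sup_{0\leq s\leq S}|V(s)|_0\leq S^C\ee^{15/8}.
\end{equation}

\step{Step 6. Conclusion.}
The fields $b$ and $\nabla\theta$ are continuous on $[0,S]\times\T^d$, while $\nabla b$,
$\nabla^2\theta$ and $\partial_s\theta$ belong to $L^1([0,S],C(\T^d))$. This justifies the
computation of Step 2 in the sense of distributions. Hence \eqref{ansatz} is a continuous weak
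solution of \eqref{NSe}. Its initial value is smooth and has zero mean, so it is a classical
solution. Let $u_N(t)=\ee^{-2}U(t/\ee^2)$.

By \eqref{hit} we have $u_N(t_N)-a=w_1+w_2$, where $w_1$ is the part of $\ee^{-2}b^1(S)$ with
frequencies $|q|>Q$, and
\[
w_2=\ee^{-2}\bigl(b-b^1+\tilde W\tau\bigr)(S).
\]
By \eqref{Z1} and \eqref{sol},
\[
\|w_1\|_*\leq\sup_{t>0}t^{3/8}e^{-tQ^2}|w_1|_0\leq Q^{-3/4}S^C\ee^{-1/8}=S^C\ee^{1/16},\qquad
|w_2|_0\leq\ee^{1/2}+C\ee^{-2}e^{-S/4}.
\]
Both bounds tend to $0$, which proves \eqref{goal1}.

Next, \eqref{ansatz}, \eqref{comp} and \eqref{sol} give the uniform bounds
\[
|U_d|=|\tilde W\partial_1\theta+b_d|\leq S^C\ee^{15/8},\qquad|U-We_1|\leq S^C\ee^{7/8}.
\]
Consider the trajectory $x(s)$ of $U$ such that $x(S)=x$. By the first bound, its last coordinate
stays within $S^C\ee^{15/8}$ of $y$. Since $\|W'\|_{L^\infty}\leq C/\ee$, it follows that
\[
x(s)=x-e_1\int_s^SW(s',y)\,ds'+O(S^C\ee^{7/8}).
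\]
Finally, $-\int_s^SW\,ds'=e^{s\ee^2\partial_y^2}F_N+O(e^{-S/4})$. This proves \eqref{goal2}.
$\square$

\medskip
\noindent{\bf Proof of Proposition \ref{shear}.}
Let $v$ be a classical solution on $[0,T]$. We apply Theorem \ref{fast} with $a$ uniformly close to
$v(0)$, with $P$ close to $f$ in $L^1$, and with $\chi=1-K$, where $K$ is a Fej\'er kernel. Since
$K\geq0$ and $\int K=1$, we have $\int\chi=0$ and $\|\chi\|_{L^1}\leq2$. The heat semigroup
contracts $L^1$, so that
\[
\limsup_{N\to\infty}\ \sup_{t\leq t_N}\delta(\Phi^N_t,\id)\leq\lim_{N\to\infty}\|F_N\|_{L^1}
=\|P\|_{L^1}\|\chi\|_{L^1}\leq2\|P\|_{L^1}.
\]
Moreover
\[
\limsup_{N\to\infty}\delta(\Phi^N_0,\gamma)\leq\|P-f\|_{L^1}
+\int\min\bigl(\pi,\|P\|_{L^\infty}K(y)\bigr)\,dy.
\]
For fixed $P$ the last integral is small when the order of $K$ is large, because the Fej\'er kernels
tend to $0$ in measure. Choosing $a$ and $P$ first, then $K$, and then $N$, we obtain times
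$t_n\to0$ and classical solutions $u_n$ on $[0,t_n]$, with associated maps $\Phi^n_t$, such that
\[
\|u_n(t_n)-v(0)\|_*\to0,\qquad\delta(\Phi^n_0,\gamma)\to0,\qquad
\limsup_{n\to\infty}\ \sup_{t\leq t_n}\delta(\Phi^n_t,\id)\leq2\|f\|_{L^1}.
\]

By Proposition \ref{stab}, for $n$ large $u_n$ extends to a classical solution on $[0,T]$, which is
close to $v(\cdot-t_n)$ on $[t_n,T]$. As $v$ is smooth, we get $u_n\to v$ in
$C^\infty([t_0,T]\times\T^d)$ for every $t_0>0$, which gives (a). We also get
$\int_{t_n}^T\|u_n-v\|_{L^\infty}dt\to0$. Since $v$ is Lipschitz, Gronwall's lemma yields
\[
\sup_{t_n\leq t\leq T}\delta(X^{u_n}_t,X^v_t)\to0,\qquad\delta(X^{u_n}_{t_n},X^v_0)\to0.
\]
For $t\leq t_n$ we have $X^{u_n}_t=\Phi^n_t\circ X^{u_n}_{t_n}$. Hence, by (P1),
\begin{align*}
\delta(X^{u_n}_t,X^v_0)&\leq\delta(\Phi^n_t,\id)+\delta(X^{u_n}_{t_n},X^v_0),\\
\delta(X^{u_n}_0,\gamma\circ X^v_0)&\leq\delta(\Phi^n_0,\gamma)
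+\delta(\gamma\circ X^{u_n}_{t_n},\gamma\circ X^v_0).
\end{align*}
The last term tends to $0$ by (P2). Thus (b) and (c) hold for $n$ large, with $c=2\|f\|_{L^1}$.
$\square$

\begin{thebibliography}{99}

\bibitem{ACF} M. Arnaudon, A.B. Cruzeiro, S. Fang, Generalized stochastic Lagrangian paths for the
Navier-Stokes equation, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 18 (2018), 1033--1060.

\bibitem{ACLZ} M. Arnaudon, A.B. Cruzeiro, C. L\'eonard, J.-C. Zambrini, An entropic interpolation
problem for incompressible viscid fluids, arXiv:1704.02126.

\bibitem{Arnold} V.I. Arnold, Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension
infinie et ses applications \`a l'hydrodynamique des fluides parfaits, {\it Ann. Inst. Fourier},
16 (1966), 319--361.

\bibitem{Baradat} A. Baradat, On the existence of a scalar pressure field in the Br\"odinger
problem, arXiv:1803.06299.

\bibitem{BT} C. Bardos, L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et
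quelques questions voisines, {\it Arch. Rational Mech. Anal.}, 50 (1973), 10--25.

\bibitem{BeT} P. Berger, D. Turaev, Generators of groups of Hamiltonian maps, preprint, 2022.

\bibitem{Brenier} Y. Brenier, The least action principle and the related concept of generalized
flows for incompressible perfect fluids, {\it J. Amer. Math. Soc.}, 2 (1989), 225--255.

\bibitem{Brenier2} Y. Brenier, Minimal geodesics on groups of volume-preserving maps and generalized
solutions of the Euler equations, {\it Comm. Pure Appl. Math.}, 52 (1999), 411--452.

\bibitem{BG} Y. Brenier, W. Gangbo, $L^p$ approximation of maps by diffeomorphisms,
{\it Calc. Var. Partial Differential Equations}, 16 (2003), 147--164.

\bibitem{CDP} A. Cheskidov, M. Dai, S. Palasek, Instantaneous Type I blow-up and non-uniqueness of
smooth solutions of the Navier-Stokes equations, arXiv:2511.09556.

\bibitem{Cheverry} C. Cheverry, Cascade of phases in turbulent flows, {\it Bull. Soc. Math. France},
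134 (2006), 33--82.

\bibitem{CC} F. Cipriano, A.B. Cruzeiro, Navier-Stokes equation and diffusions on the group of
homeomorphisms of the torus, {\it Comm. Math. Phys.}, 275 (2007), 255--269.

\bibitem{CP} M.P. Coiculescu, S. Palasek, Non-uniqueness of smooth solutions of the Navier-Stokes
equations from critical data, arXiv:2503.14699.

\bibitem{Constantin} P. Constantin, An Eulerian-Lagrangian approach to the Navier-Stokes equations,
{\it Comm. Math. Phys.}, 216 (2001), 663--686.

\bibitem{CI} P. Constantin, G. Iyer, A stochastic Lagrangian representation of the three-dimensional
incompressible Navier-Stokes equations, {\it Comm. Pure Appl. Math.}, 61 (2008), 330--345.

\bibitem{DG} H. Dietert, D. G\'erard-Varet, Well-posedness of the Prandtl equations without any
structural assumption, {\it Ann. PDE}, 5 (2019).

\bibitem{DM} R. DiPerna, A. Majda, Oscillations and concentrations in weak solutions of the
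incompressible fluid equations, {\it Comm. Math. Phys.}, 108 (1987), 667--689.

\bibitem{EM} D.G. Ebin, J.E. Marsden, Groups of diffeomorphisms and the motion of an incompressible
fluid, {\it Ann. of Math.}, 92 (1970), 102--163.

\bibitem{ELP} A. Enciso, R. Luc\`a, D. Peralta-Salas, Vortex reconnection in the three dimensional
Navier-Stokes equations, {\it Adv. Math.}, 309 (2017), 452--486.

\bibitem{GIM} Y. Giga, K. Inui, S. Matsui, On the Cauchy problem for the Navier-Stokes equations
with nondecaying initial data, {\it Quad. Mat.}, 4 (1999), 27--68.

\bibitem{GH} O. Glass, T. Horsin, Approximate Lagrangian controllability for the 2-D Euler equation.
Application to the control of the shape of vortex patches, {\it J. Math. Pures Appl.}, 93 (2010),
61--90.

\bibitem{Halmos} P.R. Halmos, {\it Lectures on Ergodic Theory}, Mathematical Society of Japan, 1956.

\bibitem{KMS} B. Khesin, G. Misio{\l}ek, A. Shnirelman, Geometric hydrodynamics in open problems,
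{\it Arch. Rational Mech. Anal.}, 247 (2023).

\bibitem{LSZ} J. Liao, F. Sueur, P. Zhang, Smooth controllability of the Navier-Stokes equation with
Navier conditions: application to Lagrangian controllability, {\it Arch. Rational Mech. Anal.},
243 (2022), 869--941.

\bibitem{Lions} J.-L. Lions, Exact controllability, stabilization and perturbations for distributed
systems, {\it SIAM Rev.}, 30 (1988), 1--68.

\bibitem{LCS} M.C. Lombardo, M. Cannone, M. Sammartino, Well-posedness of the boundary layer
equations, {\it SIAM J. Math. Anal.}, 35 (2003), 987--1004.

\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations,
{\it Amer. J. Math.}, 80 (1958), 931--954.

\bibitem{Nersesyan} V. Nersesyan, Approximate controllability of Lagrangian trajectories of the 3D
Navier-Stokes system by a finite-dimensional force, {\it Nonlinearity}, 28 (2015), 825--848.

\bibitem{Palasek} S. Palasek, Arbitrary norm growth in the 3D Navier-Stokes equations, preprint,
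2025.

\bibitem{Sh1} A.I. Shnirelman, On the geometry of the group of diffeomorphisms and the dynamics of
an ideal incompressible fluid, {\it Math. USSR Sbornik}, 56 (1987), 79--105.

\bibitem{Sh2} A.I. Shnirelman, Generalized fluid flows, their approximation and applications,
{\it Geom. Funct. Anal.}, 4 (1994), 586--620.

\end{thebibliography}
\end{document}
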